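\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{{\omega_1}}
\newcommand{\rs}{{\restriction}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\cof}{\operatorname{cof}}

\title{Separating weak versions of separability in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D. Soukup, L. Soukup and Spadaro forced a first-countable space whose dense subspaces distinguish $d$-, $D$-, $nwd$- and $NWD$-separability. We construct such a space in ZFC. It is 0-dimensional, ccc and of size $\mf c$, and we show that under PFA no smaller regular example exists. We also answer three questions of these authors and prove their conjecture that $X^{d(X)^+}$ is never $D$-separable.
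\end{abstract}
\maketitle

\section{Introduction}

Separability can be weakened by asking for a dense set which is small in a topological sense. A space is \emph{$d$-separable} if it has a $\sigma$-discrete dense subset, and \emph{$nwd$-separable} if it has a meager dense subset. Both notions have selective versions. A space is \emph{$D$-separable} (\emph{$NWD$-separable}) if from any dense sets $D_n$, $n<\omega$, one can select discrete (nowhere dense) sets $E_n\subseteq D_n$ with dense union. $D$-separability was studied by Bella, Matveev and Spadaro \cite{BMS} and by Aurichi, Dias and Junqueira \cite{ADJ}. The four properties were compared by D. Soukup, L. Soukup and Spadaro \cite{SSS}.

The main theorem of \cite{SSS}, Example 5.2, says that consistently the four properties differ even among dense subspaces of one first-countable space. That space is obtained by forcing. It is 0-dimensional, has size $\oo$, and splits into three dense parts: one is $D$-separable, one is $NWD$-separable but not $d$-separable, and one is Luzin. It is also the only example in \cite{SSS} which yields a $d$-separable, $NWD$-separable space that is not $D$-separable. Whether ZFC gives such a space, of any character, is Question 4.13 there. We know of no later solution of this or of the other problems from \cite{SSS} treated below.

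In Section \ref{machine} we describe a machine which turns suitable first-countable spaces into $D$-separable and $NWD$-separable ones.

Section \ref{zfc} contains our main result: the example of \cite{SSS} exists in ZFC, with size $\mf c$ in place of $\oo$, and with ``every meager set is nowhere dense'' in place of ``Luzin''. Under CH we get the original statement unchanged.

In Section \ref{small} we reduce the size of the $d$-separable, $NWD$-separable, non-$D$-separable example to $\mf b$, and to $\oo$ if first-countability is dropped. This answers \cite[Question 4.4]{SSS}.

Section \ref{pfa} shows that the size of our first-countable examples cannot be lowered to $\oo$ in ZFC. Under PFA, every regular first-countable space of density less than $\mf c$ is $D$-separable.

Finally, in Section \ref{powers} we prove \cite[Conjecture 4.9]{SSS}: the power $X^{d(X)^+}$ is not $D$-separable if $|X|\ge2$. We also show that CH, and hence $\diamondsuit$, implies that $\sigma(2^\oo)$ is not $D$-separable, which answers \cite[Question 6.13]{SSS}.

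All spaces are $T_1$, and $d(X)$ is always taken to be infinite. Statements of \cite{SSS} are numbered as in the arXiv version.

\section{A machine for selective properties}\label{machine}

We will use two simple facts. First, every dense subspace of a $D$-separable ($NWD$-separable) space is $d$-separable ($nwd$-separable), as constant sequences show. The second is the argument of \cite[Example 2.5]{SSS}. For $s\in\omega^{<\omega}$ let $[s]=\{r\in\omega^\omega:s\subseteq r\}$.

\begin{obs}\label{proj}
If $W$ is not $d$-separable, then no dense subspace of $W\times\omega^\omega$ is $d$-separable.
\end{obs}

\begin{proof}
Let $E\subseteq W\times\omega^\omega$ be discrete, and isolate each $e\in E$ by an open set $V_e\times[s_e]$. For each $s$, the projection of $\{e:s_e=s\}$ to $W$ is discrete. So a $\sigma$-discrete dense set projects onto a $\sigma$-discrete dense set.
\end{proof}

The following is a variant of Reed's method of building a Moore space from a first-countable space \cite{Reed}. Let $W$ be first-countable and 0-dimensional. Fix a decreasing clopen local base $\{B_m(w):m<\omega\}$ at each $w\in W$. For $s\in\omega^{<\omega}$ put $\cone s=\{u\in\omega^{\le\omega}:s\subseteq u\}$. Let
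$$R(W)=W\times\omega^{\le\omega}.$$
A \emph{box} is a set $V\times\cone s$ with $V\subseteq W$ nonempty and open. For $r\in\omega^\omega$, the basic neighborhoods of $(w,r)$ are the boxes $B_n(w)\times\cone{r\rs n}$. For $s\in\omega^{<\omega}$, the basic neighborhoods of $(w,s)$ are the sets
$$N_n(w,s)=\{(w,s)\}\cup\bigcup_{m\ge n}B_m(w)\times\cone{s\cat m}.$$
A box contains a basic neighborhood of each of its points. It follows that we have defined a first-countable $T_1$ topology, in which the boxes form a $\pi$-base. The projection to $W$ is continuous, and $W\times\omega^\omega$ inherits the product topology. Each set $W\times\{u\}$ is nowhere dense, and it is discrete if $u$ is finite.

\begin{obs}
$R(W)$ is 0-dimensional.
\end{obs}

\begin{proof}
Let $V$ be clopen and $(w,u)\notin V\times\cone s$. If $w\notin V$, or if $u$ and $s$ are incomparable, then a box around $(w,u)$ misses $V\times\cone s$. Otherwise $u\subsetneq s$, and $N_n(w,u)$ misses $V\times\cone s$ for $n>s(|u|)$. So $V\times\cone s$ is clopen.

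The set $N_n(w,s)$ lies in the clopen set $W\times\cone s$ and has clopen trace on each $W\times\cone{s\cat m}$. Thus any further point of its closure has the form $(v,s)$ with $v\ne w$. But $N_k(v,s)$ misses $N_n(w,s)$ as soon as $B_k(v)\cap B_k(w)=\emptyset$.
\end{proof}

Let $Q\subseteq\omega^\omega$ be the set of eventually zero sequences. We consider the disjoint dense subspaces
$$T(W)=W\times\omega^{<\omega}\quad\text{and}\quad Y(W)=W\times Q$$
of $R(W)$. Their selective properties will come from the following property of $W$.

\begin{definition}
A space $W$ is \emph{patchable} if the following holds. Whenever $D_{n,k}\subseteq W$ for $n,k<\omega$ and $\bigcup_kD_{n,k}$ is dense for each $n$, there are open sets $V_{n,k}$ such that $V_{n,k}\cap V_{n,l}=\emptyset$ for $k\ne l$, and $\bigcup_{n,k}(D_{n,k}\cap V_{n,k})$ is dense.
\end{definition}

\begin{obs}\label{meagerpatch}
If every meager subset of $W$ is nowhere dense, then $W$ is patchable.
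\end{obs}

\begin{proof}
Fix $n$ and let $G_k$ be the interior of $\overline{D_{n,k}}$. The sets $D_{n,k}\setminus G_k$ are nowhere dense, hence so is their union. Therefore $\bigcup_kG_k$ is dense. The open sets $V_{n,k}=G_k\setminus\bigcup_{j<k}\overline{G_j}$ are pairwise disjoint and have dense union, and $D_{n,k}\cap V_{n,k}$ is dense in $V_{n,k}$.
\end{proof}

\begin{lemma}\label{lm:machine}
Let $W$ be first-countable, 0-dimensional, patchable and not $d$-separable. Then
\begin{enumerate}[(a)]
\item $T(W)$ is $\sigma$-discrete and $D$-separable;
\item $Y(W)$ is $NWD$-separable but not $d$-separable;
\item $T(W)\cup Y(W)$ is $d$-separable and $NWD$-separable but not $D$-separable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be $\omega^{<\omega}$, $Q$ or their union, and let $D_n$, $n<\omega$, be dense in $W\times J$. Partition $\omega$ into infinite sets $M_s$, $s\in\omega^{<\omega}$. For $n\in M_s$ and $u\in J\cap\cone s$ let
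$$D_{n,u}=\{w\in W:(w,u)\in D_n\}.$$
Then $\bigcup_uD_{n,u}$ is dense in $W$. For each $s$ separately, apply patchability to $\{D_{n,u}:n\in M_s,\ u\in J\cap\cone s\}$ to get open sets $V_{n,u}$. For $n\in M_s$ put
$$E_n=\bigcup_{u\in J\cap\cone s}(D_{n,u}\cap V_{n,u})\times\{u\}\subseteq D_n.$$
The terms of this union lie in the pairwise disjoint open sets $V_{n,u}\times\omega^{\le\omega}$. Hence $E_n$ is nowhere dense, and it is discrete if $J=\omega^{<\omega}$. Since $\bigcup_{n\in M_s}E_n$ meets every box $V\times\cone s$, the set $\bigcup_nE_n$ is dense.

This proves the positive assertions. By Observation \ref{proj}, $Y(W)$ is not $d$-separable, and so $T(W)\cup Y(W)$ is not $D$-separable.
\end{proof}

\section{First-countable spaces - counterexamples in ZFC}\label{zfc}

Recall that an uncountable crowded space is \emph{Luzin} if its nowhere dense subsets are countable. Here is our main result.

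\begin{theorem}\label{main}
There is a first-countable, ccc, 0-dimensional Hausdorff space $X$ of size $\mf c$, left-separated in type $\mf c$, with a partition into dense subspaces $T$, $Y$, $Z$ of size $\mf c$ such that
\begin{enumerate}[(1)]
\item $T$ is $\sigma$-discrete and $D$-separable;
\item $Y$ is $NWD$-separable but not $d$-separable;
\item every meager subset of $Z$ is nowhere dense, so $Z$ is not $nwd$-separable;
\item $T\cup Z$ is $d$-separable but not $NWD$-separable;
\item $Y\cup Z$ is $nwd$-separable, but neither $d$-separable nor $NWD$-separable;
\item $T\cup Y$ is $d$-separable and $NWD$-separable but not $D$-separable.
\end{enumerate}
If CH holds, then $Z$ is Luzin.
\end{theorem}

The last sentence needs some hypothesis, since there are no Hausdorff Luzin spaces under MA${}+\neg$CH \cite{Kunen}. The theorem will follow from Lemma \ref{lm:machine} and the next lemma.

\begin{lemma}\label{lm:W}
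There are a crowded, first-countable, 0-dimensional space $W=\{K_\alpha:\alpha<\mf c\}$, left-separated by its indexing and with a $\sigma$-centered base, and points $r_\alpha\in\omega^\omega\setminus Q$ such that
\begin{enumerate}[(A)]
\item $Z=\{(K_\alpha,r_\alpha):\alpha<\mf c\}$ is dense in $W\times\omega^\omega$;
\item in both $W$ and $Z$, every meager set is nowhere dense;
\item if CH holds, then $Z$ is Luzin.
\end{enumerate}
\end{lemma}

The points of $W$ will be compact sets, with a topology in the style of Pixley and Roy \cite{PR}. Hyperspaces of this kind were used under CH by van Douwen, Tall and Weiss \cite{DTW} to obtain first-countable Luzin spaces. Without CH we cannot expect a new point to avoid all the meager sets listed before it. Instead, each meager set is assigned an open set, and only the points of that open set must avoid it. The assigned open sets will form a point-countable family, so each point has just countably many tasks.

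\begin{proof}
Let $C=2^\omega\times2^\omega$. A \emph{vertical line} is a set $\{t\}\times2^\omega$. A \emph{square of level $l$} is a subset of $C$ obtained by fixing the first $l$ digits of both coordinates.

A \emph{triple} is $p=(a,U,s)$, where $a\in[\mf c]^{<\omega}$, $U\subseteq C$ is nonempty and clopen, and $s\in\omega^{<\omega}$. Write $(a',U',s')\le(a,U,s)$ if $a'\supseteq a$, $U'\subseteq U$ and $s'\supseteq s$. Let
$$\big(p_\alpha,\langle A_{\alpha,n}:n<\omega\rangle\big),\qquad\alpha<\mf c,$$
list all pairs consisting of a triple and a sequence of countable sets of triples, each pair occurring cofinally often.

We will choose points $x_\alpha\in C$ by recursion. Once $x_\xi$ is known for $\xi<\alpha$, let $P_\alpha$ be the set of triples $(a,U,s)$ with $a\subseteq\alpha$ and $\{x_\xi:\xi\in a\}\subseteq U$. Two elements $(a,U,s)$ and $(a',U',s')$ of $P_\alpha$ are compatible iff $(a\cup a',U\cap U',s\cup s')\in P_\alpha$. In particular, compatibility does not depend on $\alpha$. If $K\subseteq C$ is nonempty and compact and $r\in\omega^\omega$, we say that $(K,r)$ \emph{satisfies} $(a,U,s)$ when
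$$\{x_\xi:\xi\in a\}\subseteq K\subseteq U\quad\text{and}\quad s\subseteq r.$$

Together with $x_\alpha$ we choose a compact $K_\alpha\subseteq C$ and $r_\alpha\in\omega^\omega\setminus Q$. Writing $z_\alpha=(K_\alpha,r_\alpha)$, we require:
\begin{enumerate}[(a)]
\item $x_\alpha\in K_\alpha\setminus\bigcup_{\beta<\alpha}K_\beta$, the points $x_\xi$, $\xi\le\alpha$, lie on distinct vertical lines, and $K_\alpha$ meets each vertical line at most once;
\item $I_\alpha=\{\xi\le\alpha:x_\xi\in K_\alpha\}$ is countable, and $\{x_\xi:\xi\in I_\alpha\}$ is dense in $K_\alpha$;
\item if $p_\alpha\in P_\alpha$, then $z_\alpha$ satisfies $p_\alpha$;
\item if $A_{\xi,n}$ is a predense subset of $P_{\alpha+1}$, and either $\xi\in I_\alpha$ or $\xi\le\alpha<\oo$, then $z_\alpha$ satisfies an element of $A_{\xi,n}$.
\end{enumerate}

\begin{claim}
The recursion can be carried out.
\end{claim}

\begin{proof}[Proof of the Claim]
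At stage $\alpha$, let $(a,U,s)=p_\alpha$ if $p_\alpha\in P_\alpha$, and $(a,U,s)=(\emptyset,C,\emptyset)$ otherwise. Take a vertical line which meets $U$ and contains no earlier $x_\xi$. It has $\mf c$ points in $U$, and each earlier $K_\beta$ contains at most one of them. So we can pick $x_\alpha\in U\setminus\bigcup_{\beta<\alpha}K_\beta$ on this line.

Starting with $q_\emptyset=(a\cup\{\alpha\},U,s)$, we build $q_\sigma=(a_\sigma,U_\sigma,s_\sigma)\in P_{\alpha+1}$ for $\sigma\in2^{<\omega}$, decreasing along branches. Call $(\xi,n)$ a \emph{task} if $A_{\xi,n}$ is a predense subset of $P_{\alpha+1}$, and either $\xi$ belongs to some $a_\sigma$ or $\xi\le\alpha<\oo$. Only countably many tasks arise. By the usual bookkeeping we assign each of them to its own level $m\ge1$, later than the level at which it arises. For $m\ge1$ we require:
\begin{enumerate}[(i)]
\item $a_\sigma\cap a_\tau=a_{\sigma\wedge\tau}$ for distinct $\sigma,\tau\in2^m$, where $\sigma\wedge\tau$ is their longest common initial segment;
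\item if $(\xi,n)$ is assigned to level $m$, then each $q_\sigma$, $\sigma\in2^m$, extends an element of $A_{\xi,n}$;
\item for some $l_m\ge m$, the first coordinates of the points $x_\xi$, $\xi\in\bigcup_{\sigma\in2^m}a_\sigma$, have distinct restrictions to $l_m$, and each $U_\sigma$, $\sigma\in2^m$, is the union of the squares of level $l_m$ which meet $\{x_\xi:\xi\in a_\sigma\}$;
\item each $s_\sigma$, $\sigma\in2^m$, has at least $m$ nonzero terms.
\end{enumerate}

To construct level $m$, first give each $\tau\in2^m$ the triple of its predecessor, so that (i) holds. Then treat the nodes $\tau\in2^m$ one at a time. Shrink $U_\tau$ so that it omits the finitely many $x_\xi$ with $\xi\notin a_\tau$ whose index currently occurs at another node of the level. Then extend $q_\tau$ to meet (ii), using predensity. Any index added in this step occurs at no other node of the level, so (i) is preserved. When all nodes have been treated, shrink the sets $U_\tau$ and lengthen the sequences $s_\tau$ to get (iii) and (iv).

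For $b\in2^\omega$ put
$$K^b=\bigcap_mU_{b\rs m},\qquad r^b=\bigcup_ms_{b\rs m},\qquad a^b=\bigcup_ma_{b\rs m}.$$
Then $(K^b,r^b)$ satisfies every $q_{b\rs m}$, and $r^b\in\omega^\omega\setminus Q$. By (iii), $K^b$ meets each vertical line at most once, and $\{x_\xi:\xi\in a^b\}$ is dense in $K^b$. By (i) and (iii), for $b\ne b'$ we have
$$K^b\cap K^{b'}=\{x_\xi:\xi\in a_{b\wedge b'}\}.$$
So the sets $K^b\setminus\{x_\xi:\xi\in a^b\}$, $b\in2^\omega$, are pairwise disjoint. As $\alpha<\mf c$, one of them contains no $x_\xi$ with $\xi\le\alpha$. For this $b$ let $K_\alpha=K^b$ and $r_\alpha=r^b$. Then $I_\alpha=a^b$, and (a)--(d) hold.
\end{proof}

Let $P=P_{\mf c}$. By (a), the sets $K_\alpha$ are distinct, and
\begin{equation}\label{eq:I}
x_\xi\in K_\alpha\iff\xi\in I_\alpha\qquad\text{for all }\xi,\alpha<\mf c.
\end{equation}
Give $W=\{K_\alpha:\alpha<\mf c\}$ the topology whose base consists of the sets
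$$[a,U]=\big\{K\in W:\{x_\xi:\xi\in a\}\subseteq K\subseteq U\big\},\qquad(a,U,\emptyset)\in P.$$
For $p=(a,U,s)\in P$, the set $Z_p=Z\cap([a,U]\times[s])$ consists of the points of $Z$ which satisfy $p$. It is infinite by (c). Hence $W$ is crowded and (A) holds. The basic sets with a fixed $U$ form a centered family. Likewise $P$ is $\sigma$-centered, and so it is ccc.

By (b) and \eqref{eq:I} the base is point-countable, so $W$ is first-countable. To see that $[a,U]$ is closed, take $K\in W\setminus[a,U]$. If $x_\xi\notin K$ for some $\xi\in a$, take a clopen $U'\supseteq K$ omitting $x_\xi$. Then $[\emptyset,U']$ is a neighborhood of $K$ missing $[a,U]$. Otherwise $K\not\subseteq U$, so by (b) there is $x_\eta\in K\setminus U$, and $[\{\eta\},C]$ is such a neighborhood. Finally, the clopen set $[\{\alpha\},C]$ contains $K_\alpha$ and no earlier $K_\beta$. Thus $W$ is Hausdorff, 0-dimensional and left-separated.

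To prove (B), let $N_n\subseteq Z$ be nowhere dense for $n<\omega$. The set $\{q\in P:Z_q\cap N_n=\emptyset\}$ is dense in $P$, so it contains a maximal antichain $A_n$ of $P$, which is countable. Fix $p=(a,U,s)\in P$. Since $\mf c$ has uncountable cofinality, there is $\xi$ such that
$$\{p\}\cup\bigcup_nA_n\subseteq P_\xi,\qquad p_\xi=p,\qquad A_{\xi,n}=A_n\text{ for all }n.$$
Each $A_n$ is predense in $P_{\alpha+1}$ for every $\alpha\ge\xi$. So by (d) and \eqref{eq:I},
\begin{equation}\label{eq:avoid}
x_\xi\in K_\alpha\quad\text{implies}\quad z_\alpha\notin\bigcup_nN_n.
\end{equation}
Moreover $x_\xi\in K_\xi\subseteq U$, so $p'=(a\cup\{\xi\},U,s)\in P$. Then $Z_{p'}$ is a nonempty open subset of $Z_p$ missing $\bigcup_nN_n$. Hence meager subsets of $Z$ are nowhere dense.

If $M_n\subseteq W$ are nowhere dense, then so are the sets $N_n=Z\cap(M_n\times\omega^\omega)$, by (A). Now \eqref{eq:avoid} says that the nonempty open set $[a\cup\{\xi\},U]\subseteq[a,U]$ misses $\bigcup_nM_n$. This proves (B).

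If CH holds, then in the argument above the second alternative in (d) gives $z_\alpha\notin\bigcup_nN_n$ for all $\alpha\ge\xi$. This proves (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ and $Z$ from Lemma \ref{lm:W}. Put $T=T(W)$, $Y=Y(W)$ and $X=T\cup Y\cup Z\subseteq R(W)$. The three parts are disjoint and dense in $R(W)$. The space $X$ is first-countable and 0-dimensional. It is ccc because the boxes over basic open sets of $W$ form a $\sigma$-centered $\pi$-base. Order each fiber of the projection $X\to W$ in type $\omega$, and order the fibers as the points of $W$. This left-separates $X$ in type $\mf c$.

By Observation \ref{meagerpatch}, $W$ is patchable. Since $W$ is crowded, its $\sigma$-discrete subsets are meager, so $W$ is not $d$-separable. Thus Lemma \ref{lm:machine} gives (1), (2) and (6). Lemma \ref{lm:W} gives (3) and the statement under CH.

The space $T\cup Z$ has the $\sigma$-discrete dense set $T$, and $Y\cup Z$ has the meager dense set $Y$. Neither is $NWD$-separable, since $Z$ is dense in both. By Observation \ref{proj}, $Y\cup Z$ is not $d$-separable. So (4) and (5) hold.
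\end{proof}

\section{Smaller examples}\label{small}

If we do not ask for $Z$, then we can apply the machine to a smaller space. The space $H$ below, and the fact that its large subsets contain comparable functions, are essentially due to Todorcevic \cite{TodPP}. What we need in addition is that it is patchable.

\begin{example}\label{ex:b}
There is a first-countable, ccc, 0-dimensional space of size $\mf b$ with a partition into dense subspaces $T$ and $Y$ satisfying (1), (2) and (6) of Theorem \ref{main}.
\end{example}

\begin{proof}
Fix an unbounded, $<^*$-increasing sequence $\langle f_\alpha:\alpha<\mf b\rangle$ of strictly increasing functions in $\omega^\omega$. Let $H$ consist of the nondecreasing functions which are eventually equal to some $f_\alpha$. Then $H$ is closed under pointwise maximum, and its countable subsets have $\le^*$-upper bounds in $H$. Take
$$B_n(f)=\{g\in H:g\rs n=f\rs n\text{ and }g\ge f\}$$
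as the basic neighborhoods of $f\in H$, where $\ge$ is the pointwise order. This first-countable topology refines the usual one, in which each $B_n(f)$ is closed. So it is 0-dimensional. The sets $B_n(f)$ with a given $f\rs n$ form a centered family, so $R(H)$ is ccc. By Lemma \ref{lm:machine}, it suffices to show that $H$ is patchable and not $d$-separable.

Call $A\subseteq H$ \emph{cofinal} if it is $\le^*$-cofinal in $H$. If a countable union is cofinal, then so is one of its terms. If $D$ is dense, then each $D\cap B_n(f)$ is cofinal. Indeed, given $g\in H$, let $g'$ agree with $f$ below $n$ and with $\max(f,g)$ elsewhere; then $D$ meets $B_n(g')\subseteq B_n(f)$.

Say that $t\in\omega^{<\omega}$ is \emph{good for} $A$ if for every $f\in H$ there is $a\in A\cap[t]$ with $a(j)\ge f(j)$ for all $j\ge|t|$.

\begin{claim}
If $A$ is cofinal, then some $t$ is good for $A$.
\end{claim}

\begin{proof}[Proof of the Claim]
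Suppose that for each $t$ some $g_t\in H$ witnesses that $t$ is not good. Choose $g\in H$ and $k_t<\omega$ with $g_t(j)\le g(j)$ for $j\ge k_t$, and put $h(t)=g_t(k_t)$. The set $A'=\{a\in A:g\le^*a\}$ is cofinal, hence unbounded in $\omega^\omega$.

Let $a\in A'$, let $n$ be so large that $a(j)\ge g(j)$ for $j\ge n$, and let $t=a\rs n$. There is $j\ge n$ with $a(j)<g_t(j)$. Then $j<k_t$, and so
$$a(n)\le a(j)<g_t(j)\le h(a\rs n).$$
But the set of all $a\in\omega^\omega$ with $a(n)<h(a\rs n)$ for all large $n$ is $\sigma$-compact, hence bounded. This is a contradiction.
\end{proof}

Let $E\subseteq H$ be discrete, say $B_{n_e}(e)\cap E=\{e\}$ for $e\in E$. Splitting $E$ according to $e\rs n_e$, we get countably many sets of pairwise $\le$-incomparable functions. So if $H$ were $d$-separable, some such set $A$ would be cofinal. Let $t$ be good for $A$ and pick $a\in A\cap[t]$. Applying goodness to $\max(a,f_\alpha)$ for a large $\alpha$, we get $a'\in A$ with $a'\ge a$ and $a'\ne a$. Hence $H$ is not $d$-separable.

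Now let $\bigcup_kD_{n,k}$ be dense for each $n$, and enumerate $\omega^{<\omega}$ as $\{s_n:n<\omega\}$. Let $G_n$ consist of the $\subseteq$-minimal elements of
$$\{t\supseteq s_n:t\text{ is good for some }D_{n,k}\}.$$
For $t\in G_n$ choose $k(n,t)$ such that $t$ is good for $D_{n,k(n,t)}$, and put
$$V_{n,k}=H\cap\bigcup\{[t]:t\in G_n,\ k(n,t)=k\}.$$
For fixed $n$, these open sets are pairwise disjoint.

Consider a basic open set $B_m(f)$, and let $s_n=f\rs m$. For some $k$ the set $A=D_{n,k}\cap B_m(f)$ is cofinal, so some $t'$ is good for $A$. As $A\subseteq[s_n]$, we may assume that $t'\supseteq s_n$. Since $t'$ is an initial segment of an element of $B_m(f)$, we have $t'(j)\ge f(j)$ for $j<|t'|$. Take $t\in G_n$ with $t\subseteq t'$. There is $a\in D_{n,k(n,t)}\cap[t]$ with $a(j)\ge f(j)$ for $j\ge|t|$. Then $a\in B_m(f)\cap D_{n,k(n,t)}\cap V_{n,k(n,t)}$. Thus $H$ is patchable.
\end{proof}

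The next lemma is a version of \cite[Lemma 5.1]{SSS}. Its proof is the usual argument for selective separability below $\mf d$, which goes back to Scheepers \cite{Sch}.

\begin{lemma}\label{lm:d}
If $\pi w(X)<\mf d$ and every dense subspace of $X$ is $d$-separable ($nwd$-separable), then $X$ is $D$-separable ($NWD$-separable).
\end{lemma}

\begin{proof}
Given dense sets $D_n$, choose discrete (nowhere dense) sets $E_{n,k}\subseteq D_n$ such that $\bigcup_kE_{n,k}$ is dense for each $n$. For $B$ in a $\pi$-base of size less than $\mf d$, let $h_B(n)$ be the least $k$ with $E_{n,k}\cap B\ne\emptyset$. Take $g\in\omega^\omega$ which is dominated by no $h_B$. Then the sets $E_n=\bigcup_{k\le g(n)}E_{n,k}$ have dense union. This settles the nowhere dense case. In the discrete case $E_n$ is scattered, and we replace it by its dense set of isolated points.
\end{proof}

\begin{corollary}
There is, in ZFC, a 0-dimensional space of size $\oo$ which is $d$-separable and $NWD$-separable but not $D$-separable.
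\end{corollary}

\begin{proof}
If $\mf b=\oo$, use Example \ref{ex:b}. Otherwise $\mf d>\oo$. By \cite[Theorem 4.8]{SSS}, which rests on Moore's L-space \cite{Moore}, the cube $2^\oo$ has a dense subspace $L$ which is not $d$-separable. We may take $|L|=\oo$. Let $S\subseteq2^\oo$ be countable and dense, and let $X=(L\cup S)\times Q$. Then $X$ is separable. It is meager in itself and has weight $\oo$, so it is $NWD$-separable by Lemma \ref{lm:d}. Its dense subspace $L\times Q$ is not $d$-separable, by Observation \ref{proj}.
\end{proof}

\section{Spaces of small $\pi$-weight - positive results}\label{pfa}

Recall that an \emph{L-space} is a regular, hereditarily Lindel\"of, nonseparable space. We now show that the appearance of an L-space in the last proof was no accident.

\begin{theorem}\label{tm:pfa}
(PFA) Every regular space of $\pi$-weight at most $\oo$ which contains no L-space is $D$-separable.
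\end{theorem}

\begin{proof}
The hypotheses pass to open subspaces and to dense subspaces, and PFA implies $\mf d>\oo$. So by Lemma \ref{lm:d} it suffices to show that every such space $X$ is $d$-separable.

Suppose that $X$ is not. A maximal disjoint family of $d$-separable open sets cannot have dense union. So, after passing to a nonempty open subspace, every $\sigma$-discrete subset of $X$ is nowhere dense. Passing further to a dense subspace, we may assume that the underlying set of $X$ is $\oo$. Fix a $\pi$-base $\mc B$ of size $\oo$. Let $\mc J$ be the family of subsets of closures of $\sigma$-discrete sets. This is a $\sigma$-ideal of nowhere dense sets which contains the singletons.

Every sequence $\langle x_\eta:\eta<\oo\rangle$ in $X$ has an uncountable subsequence with range in $\mc J$. This is clear if its range is separable. Otherwise the range has a subspace which is left-separated in type $\oo$. That subspace is not hereditarily Lindel\"of, so it has an uncountable right-separated subspace, and hence an uncountable discrete subspace.

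Call $\mc A\subseteq\mc B$ \emph{large} if every element of $\mc J$ is disjoint from some element of $\mc A$.

\begin{claim}\label{cl:large}
Every large $\mc A$ has a countable subfamily $\mc A'$ such that every finite subset of $X$ is disjoint from some element of $\mc A'$.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $\mc A$ as a nondecreasing union of countable families $\mc A_\eta$, $\eta<\oo$. If the claim fails, there are finite sets $b_\eta$ such that $b_\eta$ meets every element of $\mc A_\eta$. Uncountably many of them have the same size. Thinning out one coordinate at a time, we find an uncountable $S\subseteq\oo$ with $\bigcup_{\eta\in S}b_\eta\in\mc J$. This set meets every element of $\mc A$, a contradiction.
\end{proof}

We force a $\sigma$-point-finite $\pi$-base, using Todorcevic's method of models as side conditions \cite{TodPP}. Let $\theta=(2^\oo)^+$. By a \emph{model} we mean a countable $N\prec H(\theta)$ with $X,\mc B,\mc J\in N$. The poset $\mathbb P$ consists of the pairs $p=(t_p,F_p)$ such that
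\begin{enumerate}[(P1)]
\item $t_p=\{(N_i,V_i,k_i):i<m\}$ for some $m<\omega$, where $N_i$ is a model, $V_i\in\mc B$, $k_i<\omega$, and $N_i,V_i\in N_j$ for $i<j<m$;
\item $V_i\cap\bigcup(\mc J\cap N_i)=\emptyset$ for $i<m$;
\item $F_p$ is a finite subset of $X\times\omega$.
\end{enumerate}
Let $q\le p$ iff $t_q\supseteq t_p$, $F_q\supseteq F_p$, and $x\notin V$ whenever $(N,V,k)\in t_q\setminus t_p$ and $(x,k)\in F_p$.

If $N$ is a model, $p\in N$ and $B\in\mc B$, then $p$ can be extended by adding a triple $(N,V,k)$ with $V\subseteq B$. Indeed, $\bigcup(\mc J\cap N)$ is nowhere dense, and we can use a $k$ which does not occur in $F_p$.

\begin{claim}
$\mathbb P$ is proper.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $M$ be a countable elementary submodel of a large $H(\chi)$ containing all the objects above, and let $p\in\mathbb P\cap M$. Put $N=M\cap H(\theta)$, and extend $p$ to $p'$ by adding a triple with first term $N$. We show that $p'$ is $(M,\mathbb P)$-generic. Let $\mc D\in M$ be dense and let $q\le p'$ be in $\mc D$. We need $r\in\mc D\cap M$ compatible with $q$.

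Let $t=t_q\cap M$, and list $t_q\setminus t$ increasingly as $(N_i,V_i,k_i)$, $i<m$. Thus $N_0=N$. Let $\mc T_m$ be the set of $v\in\mc B^m$ for which there is $r\in\mc D$ such that $t_r$ consists of $t$ followed by $m$ triples with middle terms $v(0),\dots,v(m-1)$. For $i<m$ define, going downwards,
$$\mc T_i=\big\{v\in\mc B^i:\{V\in\mc B:v\cat V\in\mc T_{i+1}\}\text{ is large}\big\}.$$
All these sets belong to $N$.

If $\mc A\subseteq\mc B$ and $V_i\in\mc A\in N_i$, then $\mc A$ is large. Otherwise some element of $\mc J\cap N_i$ would meet every element of $\mc A$, contrary to (P2). By downward induction it follows that $\langle V_j:j<i\rangle\in\mc T_i$ for all $i\le m$. In particular $\emptyset\in\mc T_0$.

Let $b$ be the finite set of points of $X$ which occur in $F_q$. By Claim \ref{cl:large} and elementarity, every large family in $N$ has an element which lies in $N$ and misses $b$. Using this $m$ times, we get $v\in\mc T_m\cap N$ all of whose terms miss $b$. Let $r\in\mc D\cap M$ witness that $v\in\mc T_m$.

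As $r\in N$, the pair $(t_r\cup t_q,F_r\cup F_q)$ is a condition. It extends $q$ by the choice of $v$. It extends $r$ because the points occurring in $F_r$ lie in $N$, and so they belong to no $V_i$, by (P2).
\end{proof}

By PFA there is a filter $G\subseteq\mathbb P$ such that every $(x,k)\in X\times\omega$ is in $F_p$ for some $p\in G$, and every $B\in\mc B$ includes an element of one of the families
$$\mc V_k=\{V:(N,V,k)\in t_p\text{ for some $N$ and some }p\in G\}.$$
If $(x,k)\in F_p$ and $p\in G$, then every element of $\mc V_k$ containing $x$ already occurs in $t_p$. So each $\mc V_k$ is point-finite.

Pick $y_V\in V$ for each $V\in\bigcup_k\mc V_k$. These points form a dense set. Let $E_{k,l}$ consist of those $y_V$, $V\in\mc V_k$, which belong to exactly $l$ elements of $\mc V_k$. For $y\in E_{k,l}$, the intersection of these $l$ sets is a neighborhood of $y$ containing at most $l$ points of $E_{k,l}$. So each $E_{k,l}$ is discrete, and $X$ is $d$-separable. This is a contradiction.
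\end{proof}

\begin{corollary}\label{cor:pfa}
(PFA) Every regular first-countable space of density less than $\mf c$ is $D$-separable. Hence $\mf c$ is the least size of a crowded, regular, first-countable space on which two of the four properties differ.
\end{corollary}

\begin{proof}
PFA implies $\mf c=\omega_2$, so such a space has $\pi$-weight at most $\oo$. By a theorem of Szentmikl\'ossy \cite{Sz}, there are no first-countable L-spaces under MA${}_{\aleph_1}$. So Theorem \ref{tm:pfa} applies. A crowded $D$-separable space has all four properties, and Theorem \ref{main} gives examples of size $\mf c$.
\end{proof}

\begin{question}
Does MA suffice in Corollary \ref{cor:pfa}? Is there in ZFC a regular first-countable space of size $\omega_2$ which is not $D$-separable?
\end{question}

\section{Powers and $\sigma$-products}\label{powers}

Juh\'asz and Szentmikl\'ossy \cite{JSz} showed that $X^\kappa$ is $d$-separable for $\kappa\ge d(X)$. On the other hand, if $|X|\ge2$, then $X^{2^{d(X)}}$ is not $D$-separable \cite{BMS}. For separable $X$ the exponent can be lowered to $\oo$ \cite[Theorem 4.8]{SSS}; see also \cite{ADJ} and \cite[Section 4]{DS}. We extend this to every density.

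\begin{theorem}\label{tm:power}
If $|X|\ge2$ and $\kappa\ge d(X)$, then $X^{\kappa^+}$ has a dense subspace which is not $d$-separable. In particular, $X^{d(X)^+}$ is not $D$-separable.
\end{theorem}

We use two theorems of Shelah. For the first see \cite{ShCA,Sh572}, or the more general result in \cite{Rinot}. The second is from \cite[Chapter II]{ShCA}.

\begin{fact}\label{f:pr}
If $\kappa$ is regular and uncountable, then there is $c:[\kappa^+]^2\to\kappa$ with the following property. For every $i<\kappa$, every family of $\kappa^+$ pairwise disjoint nonempty finite subsets of $\kappa^+$ has members $a,b$ such that $\max a<\min b$ and $c$ has constant value $i$ on $a\times b$.
\end{fact}

\begin{fact}\label{f:scale}
If $\kappa$ is singular with cofinality $\theta$, then there are an increasing sequence $\langle\kappa_i:i<\theta\rangle$ of regular cardinals with supremum $\kappa$ and a sequence $\langle f_\alpha:\alpha<\kappa^+\rangle$ which is increasing and cofinal in $\prod_{i<\theta}\kappa_i$ under eventual domination.
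\end{fact}

For regular $\kappa$, the next lemma is a routine application of strong colorings; compare \cite{JSh}. For singular $\kappa$ we start from the idea, due to Todorcevic and Shelah (see \cite{TodCell,ShCA}), of coloring pairs by comparing the members of a scale coordinatewise. This gives only $\operatorname{cf}(\kappa)$ colors. We make up for that by letting a color select a test which is applied to the pattern of comparisons itself. We identify $\mc P(\lambda)$ with the Cantor cube $2^\lambda$.

\begin{lemma}\label{lm:S}
Let $\kappa$ be uncountable and $\lambda=\kappa^+$. There is a family $\mc S$ of bounded subsets of $\lambda$ such that every finite subset of $\lambda$ is contained in an element of $\mc S$, and $\mc S$ has no discrete subspace of size $\lambda$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\kappa$ is regular.} Take $c$ from Fact \ref{f:pr}. By the Hewitt--Marczewski--Pondiczery theorem there is a dense set $\{P_i:i<\kappa\}\subseteq\mc P(\lambda)$. Let
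$$S_\alpha=\{\beta<\alpha:\beta\in P_{c(\beta,\alpha)}\},\qquad\mc S=\{S_\alpha\cup a:\alpha<\lambda,\ a\in[\alpha]^{<\omega}\}.$$
Only the last requirement needs proof. Suppose that $E_\xi=S_{\alpha_\xi}\cup a_\xi$, $\xi<\lambda$, are distinct and form a discrete set. So there are finite sets $F_\xi\subseteq\lambda$ with
\begin{equation}\label{eq:disc}
E_\eta\cap F_\xi\ne E_\xi\cap F_\xi\quad\text{for }\eta\ne\xi.
\end{equation}
We may assume that the $\alpha_\xi$ are distinct and that $a_\xi\cup\{\alpha_\xi\}\subseteq F_\xi$. Thinning out, we may also assume that the $F_\xi$ form a $\Delta$-system with root $R$, that $\alpha_\xi\notin R$, and that a single $i$ satisfies $E_\xi\cap F_\xi=P_i\cap F_\xi$ for all $\xi$.

By Fact \ref{f:pr} there are $\xi\ne\eta$ such that $\beta<\alpha_\eta$ and $c(\beta,\alpha_\eta)=i$ for all $\beta\in F_\xi\setminus R$. No such $\beta$ is in $a_\eta$, so $E_\eta$ agrees with $P_i$ on $F_\xi\setminus R$. It also agrees with $P_i$ on $R\subseteq F_\eta$. This contradicts \eqref{eq:disc}.

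\medskip
\emph{Case 2: $\kappa$ is singular.} Take $\theta$, $\kappa_i$ and $f_\alpha$ from Fact \ref{f:scale}. Passing to a cofinal set of coordinates, we may assume that $\kappa_j>\theta$ and $\kappa_j>\sup_{i<j}\kappa_i$ for all $j$. We may also assume that no $f_\alpha$ takes the value $0$. Let $\langle O_i:i<\theta\rangle$ list the clopen subsets of $2^\theta$, each one cofinally often.

Let $G$ be the set of $g\in\prod_i\kappa_i$ which differ from some $f_\alpha$ in at most one coordinate. For $g\in G$ and $\beta<\lambda$ put $\varphi_g(\beta)=\{i<\theta:f_\beta(i)>g(i)\}$. Define
$$S_g=\{\beta<\lambda:\varphi_g(\beta)\text{ has a largest element }i,\text{ and }\varphi_g(\beta)\in O_i\},$$
and let $\mc S=\{S_g:g\in G\}$.

If $g$ is a modification of $f_\alpha$, then $S_g\subseteq\alpha+1$. Given a finite $F\subseteq\lambda$, take $\alpha$ above $F$. Choose $i$ such that $O_i=2^\theta$ and $f_\beta(j)\le f_\alpha(j)$ for all $\beta\in F$ and $j>i$. Changing $f_\alpha(i)$ to $0$, we get $g\in G$ with $F\subseteq S_g$.

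Now suppose that $E_\xi=S_{g_\xi}$ and finite sets $F_\xi$, $\xi<\lambda$, satisfy \eqref{eq:disc}. We may assume that $\xi\in F_\xi$. Whether $\beta\in S_g$ depends only on $\varphi_g(\beta)$. So for each $\xi$ there is a clopen $O^\xi\subseteq2^\theta$ such that $E_\xi$ agrees with $\varphi_{g_\xi}^{-1}[O^\xi]$ on $F_\xi$. The latter set is determined by $O^\xi$ and finitely many values of $g_\xi$, so there are at most $\kappa$ possibilities for it. After thinning out and reindexing, there are a clopen set $O$ and a set $P\subseteq\lambda$ such that
\begin{equation}\label{eq:P}
P=\varphi_{g_\xi}^{-1}[O]\quad\text{and}\quad E_\xi\cap F_\xi=P\cap F_\xi\qquad\text{for all }\xi<\lambda.
\end{equation}
We may also assume that the $F_\xi$ form a $\Delta$-system with root $R$, and that the sets $F'_\xi=F_\xi\setminus R$ are nonempty.

Let $h_\xi(i)=\min\{f_\beta(i):\beta\in F'_\xi\}$. Since $h_\xi$ is eventually equal to $f_{\min F'_\xi}$, the functions $h_\xi$ are cofinal under eventual domination. So there is $i_0<\theta$ such that $\{h_\xi(i):\xi<\lambda\}$ is unbounded in $\kappa_i$ for every $i\ge i_0$. For such $i$ and $\nu<\kappa_i$ choose $\xi(i,\nu)$ with $h_{\xi(i,\nu)}(i)>\nu$. Put
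$$h(j)=\sup\{f_\beta(j):i_0\le i<j,\ \nu<\kappa_i,\ \beta\in F'_{\xi(i,\nu)}\}<\kappa_j.$$
Every subset of $G$ of size $\lambda$ is cofinal. So there is $\eta$, different from all the $\xi(i,\nu)$, such that $g_\eta$ eventually dominates $h$. Choose $i\ge i_0$ with $O_i=O$ and $h(j)\le g_\eta(j)$ for all $j>i$, and let $\xi=\xi(i,g_\eta(i))$.

For each $\beta\in F'_\xi$, the largest element of $\varphi_{g_\eta}(\beta)$ is $i$. Hence $\beta\in E_\eta$ iff $\varphi_{g_\eta}(\beta)\in O$, that is, iff $\beta\in P$. Also $E_\eta$ agrees with $P$ on $R$. By \eqref{eq:P} we get $E_\eta\cap F_\xi=E_\xi\cap F_\xi$, contradicting \eqref{eq:disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:power}]
The case $\kappa=\omega$ is \cite[Theorem 4.8]{SSS}. Let $\kappa>\omega$ and $\lambda=\kappa^+$, and take $\mc S$ from Lemma \ref{lm:S}. Fix $e\in X$. By the Hewitt--Marczewski--Pondiczery theorem there is a dense $D\subseteq X^\lambda$ of size at most $\kappa$. For $p\in D$ and $S\in\mc S$, let $y_{p,S}\in X^\lambda$ agree with $p$ on $S$ and be equal to $e$ elsewhere. The set $Y$ of all these points is dense, because $\mc S$ covers the finite sets.

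For each $p$ the map $S\mapsto y_{p,S}$ is continuous, so its range has no discrete subspace of size $\lambda$. Since $|D|\le\kappa$, every $\sigma$-discrete $E\subseteq Y$ has size at most $\kappa$. The elements of $\mc S$ are bounded, so there is $\beta<\lambda$ with $y(\beta)=e$ for all $y\in E$. Hence $E$ is not dense.
\end{proof}

We finish with the space $\sigma(2^\kappa)=[\kappa]^{<\omega}\subseteq2^\kappa$, which is $\sigma$-discrete and ccc. As in Lemma \ref{lm:W}, we let each coordinate take care of one meager set.

\begin{theorem}
The space $\sigma(2^{\mf c})$ is not $NWD$-separable. If $\cof(\mc M)=\oo$, then $\sigma(2^\oo)$ is not $NWD$-separable, and hence not $D$-separable.
\end{theorem}

\begin{proof}
Let $\kappa$ be $\mf c$ or $\oo$, respectively. For $\varepsilon\in Fn(\kappa,2)$ let $[\varepsilon]$ be the corresponding basic open subset of $[\kappa]^{<\omega}$. We first find dense open sets $O_{\xi,n}$, for $\xi<\kappa$ and $n<\omega$, such that
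\begin{enumerate}[(a)]
\item $O_{\xi,n}$ is a union of sets $[\varepsilon]$ with $\varepsilon\in Fn(\xi,2)$;
\item for any nowhere dense sets $E_n$, $n<\omega$, there is $\xi$ with $E_n\cap O_{\xi,n}=\emptyset$ for all $n$.
\end{enumerate}

By the ccc, every nowhere dense set misses a dense open set which is a countable union of basic sets. There are $\mf c$ sequences of such open sets. If $\kappa=\oo=\cof(\mc M)$, we can do with $\oo$ sequences. Indeed, by a theorem of Fremlin (see \cite{BHH}), the nowhere dense ideal of $\mathbb Q$ has cofinality $\cof(\mc M)$. We apply this to $\omega\times[\delta]^{<\omega}\cong\mathbb Q$ for each infinite $\delta<\oo$. So in both cases $\kappa$ sequences, each using countably many coordinates, suffice for (b). List each of them at an index $\xi$ above its coordinates, and use the whole space at the remaining indices.

Let
$$D_n=\{x\in[\kappa]^{<\omega}:x\in O_{\xi,n}\text{ for all }\xi\in x\}.$$
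To see that $D_n$ is dense, we show by induction on $\gamma\le\kappa$ that for each $\varepsilon\in Fn(\gamma,2)$ there is $x\in D_n\cap[\varepsilon]$ with $x\subseteq\gamma$. The only nontrivial case is $\gamma=\xi+1$ with $\varepsilon(\xi)=1$. Extend $\varepsilon\rs\xi$ to $\varepsilon'\in Fn(\xi,2)$ with $[\varepsilon']\subseteq O_{\xi,n}$, and take $x\in D_n\cap[\varepsilon']$ with $x\subseteq\xi$. By (a), $x\cup\{\xi\}\in D_n\cap[\varepsilon]$.

If $E_n\subseteq D_n$ are nowhere dense and $\xi$ is as in (b), then $\bigcup_nE_n$ misses the nonempty open set $\{x:\xi\in x\}$.
\end{proof}

By Lemma \ref{lm:d}, $\sigma(2^\oo)$ is $D$-separable if $\mf d>\oo$. So its $D$-separability is independent of ZFC. We do not know what happens in the remaining case.

\begin{question}
Is $\sigma(2^\oo)$ $D$-separable if $\mf d=\oo<\cof(\mc M)$?
\end{question}

\end{document}
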